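\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Three-dimensional box representations on surfaces]{Three-dimensional box representations of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A graph has \emph{boxicity} at most $d$ if it is the intersection graph of axis-parallel boxes in $\RR^d$. A theorem of Thomassen from 1986 states that planar graphs have boxicity at most 3, and are even contact graphs of boxes in $\RR^3$. We extend this theorem to all surfaces, orientable or not: every graph of Euler genus $g$ becomes a contact graph of boxes in $\RR^3$ after the removal of at most $34g$ vertices. This proves a conjecture of Esperet. The dimension is optimal, and the number of vertices is optimal up to the constant factor. In fact no vertex has to be discarded: if the graph has $n$ vertices and a vertex is allowed to use several boxes, then $n+34g$ boxes are enough to represent all of it.
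\end{abstract}

\maketitle

\section{Introduction}

A \emph{$d$-box} is a product of $d$ closed real intervals. In a \emph{$d$-box representation} of a graph $G$, each vertex $v$ receives a $d$-box $B_v$, and the edges of $G$ are exactly the pairs of vertices whose boxes meet. Following Roberts~\cite{Rob69}, the least $d$ for which $G$ has such a representation is called the \emph{boxicity} of $G$.

Thomassen~\cite{Tho86} showed that three dimensions suffice for every planar graph, and the octahedron shows that two do not~\cite{Rob69}. His representations are moreover \emph{strict}: the boxes have disjoint interiors, and adjacent boxes touch along a rectangle of positive area. On other surfaces the boxicity grows with the genus. After work of Esperet and Joret~\cite{EJ13} and of Esperet~\cite{Esp16}, Scott and Wood~\cite{SW20} determined that the largest boxicity of a graph of Euler genus $g$ is $\Theta(\sqrt{g\log g})$.

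This growth is caused by few vertices, however large the graph is. Kawarabayashi and Thomassen~\cite{KT12} extended a number of theorems on planar graphs to all surfaces at the price of removing $O(g)$ vertices. Their result on acyclic coloring, combined with~\cite{EJ13}, shows that the removal of $O(g)$ vertices brings the boxicity down to 42. Esperet~\cite{Esp17} proved that the removal of $60g-30$ vertices brings it down to 5, and this is the starting point of the upper bound of Scott and Wood. He conjectured~\cite[Section~6]{Esp17} that the planar value 3 can be reached by removing $O(g)$ vertices.

In this paper we prove this conjecture, with the full strength of the planar theorem: \emph{in every graph of Euler genus $g\ge 1$, at most $34g-23$ vertices can be removed so that what remains has a strict 3-box representation} (Corollary~\ref{cor:del}). We obtain this from a stronger statement, in which the exceptional vertices are split rather than removed. Every edge of the graph is then represented by a contact, and the number of boxes exceeds the number of vertices by at most $34g-23$ (Theorem~\ref{thm:main}). Disjoint unions of octahedra show that the dimension cannot be lowered, and we will see below that the removal of $g$ vertices may be necessary.

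A related problem, raised in~\cite{EJ13}, concerns embeddings in which all non-contractible cycles are long. On orientable surfaces, Esperet~\cite{Esp17} proved that such graphs have boxicity at most 5. A theorem of this kind yields a removal theorem by repeatedly deleting short non-contractible cycles, but this route does not lead to the conjecture. Here ``long'' has to mean at least of order $\log g$ (see~\cite[Section~5]{Esp17}), so the resulting bound is not linear. Moreover, on non-orientable surfaces there is an obstruction to dimension 3 that has nothing to do with short cycles.

Our main tool is a theorem in which the genus plays no role. Take a plane graph, and any number of induced paths on its outerface that are pairwise at distance at least 6. If these paths are identified in pairs, in any pattern and with any orientations, then the resulting graph still has a strict 3-box representation (Theorem~\ref{thm:glue}).

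The difficulty in gluing two box representations along a path is that they have to agree on where each vertex of the path starts and ends. In a dissection of a rectangle into rectangles, these positions cannot in general be prescribed along two opposite sides. They can, however, be prescribed along two \emph{adjacent} sides, since the two axes can be stretched independently. We therefore draw the region between two parallel paths as a quarter turn, with one path along one axis and the other path along another axis. Three such turns, one in each coordinate plane, form a band that joins two prescribed positions, with or without a half twist. An explicit placement keeps any number of these bands disjoint.

\medskip

The quarter turns are constructed in Section~\ref{sec:pla} and assembled in Section~\ref{sec:glue}. In Section~\ref{sec:linext} we cut an embedded graph along distant paths and deduce the main theorem. The rest of this introduction fixes our terminology and gives the short proof of the lower bound.

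\subsection*{Boxicity}

All graphs are finite and simple. A 3-box representation is \emph{strict} if all its intervals have positive length, the interiors of the boxes are pairwise disjoint, and every non-empty intersection of two boxes has dimension 2. Having a strict 3-box representation is preserved under taking induced subgraphs and disjoint unions. Applying an increasing homeomorphism of $\RR$ to one coordinate turns a strict representation into a strict representation of the same graph; we call this \emph{stretching} the axis. In intermediate steps we allow unbounded intervals. This makes no difference, as they can be truncated far away.

An \emph{$s$-splitting} of a graph $G$ is a graph $G'$ with at most $|V(G)|+s$ vertices, together with a surjection $\varphi:V(G')\to V(G)$ such that
\[
E(G)=\{\varphi(u)\varphi(v): uv\in E(G')\}.
\]
A $t$-splitting of an $s$-splitting of $G$ is an $(s+t)$-splitting of $G$. By taking preimages, an $s$-splitting of $G$ restricts to an $s$-splitting of any induced subgraph of $G$.

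\subsection*{Graphs on surfaces}

Our terminology is that of Mohar and Thomassen~\cite{MoTh}. Surfaces are compact, connected and without boundary. The sphere with $h$ handles and $k$ cross-caps has \emph{Euler genus} $2h+k$, and the Euler genus of a graph is the least Euler genus of a surface in which it embeds. The \emph{length} of a path or cycle is its number of edges, and the \emph{edge-width} of an embedded graph is the least length of a non-contractible cycle. When a graph is drawn without crossings in a closed disk, a \emph{boundary path} is a path whose vertices and edges all lie on the boundary of the disk.

We use the following variant of a standard way of triangulating a face.

\begin{lem}\label{lem:fill}
Let $f$ be a face of an embedded graph $G$ that is homeomorphic to an open disk and has an edge on its boundary. Then $f$ can be triangulated, using new vertices, in such a way that
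\begin{enumerate}
\item $G$ is an induced subgraph of the new graph,
\item every triangle containing a new vertex bounds a face, and
\item vertices at distance at least 6 in $G$ remain at distance at least 6.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1\ldots v_k$ be the boundary walk of $f$, with indices modulo $k\ge 2$. Draw a cycle $c_1d_1\ldots c_kd_k$ in $f$, and add the edges $c_iv_i$, $d_iv_i$ and $d_iv_{i+1}$ for all $i$. The new triangles are $v_ic_id_i$, $v_id_iv_{i+1}$ and $d_ic_{i+1}v_{i+1}$, and they all bound faces. Repeat this twice more, each time inside the last cycle drawn, and finally add a central vertex adjacent to all the vertices of the third cycle. Then (1) and (2) hold. A path joining two vertices of $G$ through the central vertex has length at least 8. Any other path between vertices of $G$ projects to a walk of $G$ that is no longer, by sending $c_i$ and $d_i$ to $v_i$ at each of the three levels. This proves (3).
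\end{proof}

We refer to this operation as \emph{filling} $f$. Every embedding can be made cellular by adding subdivided edges, so every graph embedded in a surface $\Sigma$ is an induced subgraph of a triangulation of $\Sigma$.

\subsection*{Removing $g$ vertices may be necessary}

We now show that \emph{for each $g\ge 1$, some graph of Euler genus at most $g$ has boxicity at least 4 after the removal of any $g-1$ vertices.} The argument follows the use of barycentric subdivisions in the study of nerves of convex sets, which goes back to Wegner (see Tancer~\cite{Tan11}).

\smallskip

Let $T$ be the barycentric subdivision of any triangulation of the projective plane. The cliques of $T$ are its vertices, edges and faces. Suppose that $T$ has a 3-box representation, and let $K\subset\RR^3$ be the union of the boxes. Pairwise intersecting boxes have a common point, so by the nerve theorem $K$ is homotopy equivalent to the projective plane, and $H^2(K;\ZZ)=\ZZ/2\ZZ$. By Alexander duality~\cite[Section~3.3]{Hat02}, this group is isomorphic to $\widetilde H_0(S^3\setminus K;\ZZ)$, which is free. This contradiction shows that $T$ has boxicity at least 4. The disjoint union of $g$ copies of $T$ embeds in the sphere with $g$ cross-caps, and the removal of $g-1$ vertices leaves one copy intact.\hfill$\Box$

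\section{Planar graphs}\label{sec:pla}

We rely on two classical results. The first is the existence of rectangular duals, due to Ko\'zmi\'nski and Kinnen~\cite{KK85} (see also~\cite{Tho86,KH97}).

\begin{thm}[\cite{KK85,KH97}]\label{thm:dual}
Let $F$ be a plane graph whose outerface is bounded by an induced 4-cycle $v_Sv_Wv_Nv_E$. Assume that all the inner faces are triangles, and that every triangle bounds a face. Then some rectangle can be dissected into rectangles $R_v$, one for each inner vertex $v$ of $F$, so that
\begin{itemize}
\item no point lies in four of them,
\item $R_u\cap R_v$ is a segment of positive length if $uv\in E(F)$, and is empty otherwise, and
\item $R_v$ meets the bottom, left, top or right side if and only if $v$ is adjacent to $v_S$, $v_W$, $v_N$ or $v_E$, respectively.
\end{itemize}
\end{thm}

Let $uvw$ be a triangle of a graph with a strict 3-box representation. An \emph{empty inner corner} of $uvw$ is a bounded 3-box $K$ of positive volume such that $K\cap B_u$, $K\cap B_v$ and $K\cap B_w$ are the three facets of $K$ at one of its corners, and $K$ meets no other box of the representation. The second result is Thomassen's theorem, in the form stated in~\cite[Section~2]{Esp17}.

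\begin{thm}[\cite{Tho86}]\label{thm:tho}
Every planar graph has a strict 3-box representation. Moreover, let $T$ be a plane triangulation with outerface $uvw$. Every strict 3-box representation of the triangle $uvw$ with an empty inner corner $K$ extends to a strict 3-box representation of $T$ whose remaining boxes lie in $K$.
\end{thm}

A \emph{strip} is a triple $(H,A,B)$, where $A=a_1\ldots a_p$ and $B=b_1\ldots b_q$ are vertex-disjoint induced paths of a graph $H$, and $H$ can be drawn in a closed disk so that $A$ and $B$ are boundary paths whose vertices appear in the cyclic order
\[
a_p,\ldots,a_1,b_1,\ldots,b_q.
\]
Edges between $A$ and $B$ are allowed. The two paths are oriented, and reversing both of them gives a strip again.

Let $\bx,\by,\bz$ be the standard basis of $\RR^3$. The six vectors $\pm\bx,\pm\by,\pm\bz$ are called \emph{directions}, and a box \emph{escapes} in a direction if it is unbounded in that direction. For $Q\in\ZZ^3$, the \emph{cell} of $Q$ is the open cube $Q+(0,1)^3$. A representation is \emph{confined} to a product $U_1\times U_2\times U_3$ of open intervals if, for each $i$, all the finite endpoints of the $i$-th intervals of its boxes lie in $U_i$.

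A path $v_1\ldots v_k$ \emph{runs in direction $\bx$} in the cell of $(q_1,q_2,q_3)$ if the first interval of $v_j$ is
\[
\Bigl[q_1+\frac{j}{k+2},\ q_1+\frac{j+1}{k+2}\Bigr]\qquad\text{for all } 1\le j\le k.
\]
It runs in direction $-\bx$ if the reversed path runs in direction $\bx$. The other four directions are treated in the same way, using the second or the third intervals. These definitions are compatible with all the symmetries of a cell.

The next lemma provides the quarter turns. Its use of a third coordinate to create empty inner corners is adapted from~\cite[Section~2]{Esp17}.

\begin{lem}\label{lem:strip}
Let $(H,A,B)$ be a strip and let $U$ be a cell. Let $\bd_1,\bd_2,\bd_3$ be pairwise orthogonal directions, and let $\bd_3'\in\{\bd_3,-\bd_3\}$. Then $H$ has a strict 3-box representation confined to $U$ in which
\begin{itemize}
\item $A$ runs in direction $\bd_1$ in $U$, and its boxes escape exactly in the directions $-\bd_2$ and $\bd_3$,
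\item $B$ runs in direction $\bd_2$ in $U$, and its boxes escape exactly in the directions $-\bd_1$ and $\bd_3'$, and
\item all the other boxes are bounded.
\end{itemize}
\end{lem}

\begin{proof}
By symmetry we can assume that $U=(0,1)^3$, $\bd_1=\bx$, $\bd_2=\by$ and $\bd_3=-\bz$. We will represent a graph containing $H$ as an induced subgraph.

Draw $H$ in a disk as in the definition of a strip. Outside the disk, add a vertex $o$ adjacent to $a_1$ and $b_1$, and surround everything by a 4-cycle $v_Sv_Wv_Nv_E$. Join $v_S$ to $o,a_1,\ldots,a_p$, join $v_W$ to $o,b_1,\ldots,b_q$, and add the edges $v_Ea_p$ and $v_Nb_q$. The cyclic order of the vertices allows us to do this without crossings, and so that all the inner faces incident with $v_S$ or $v_W$ are triangles. Since $A$ and $B$ are induced and disjoint, these faces are the only triangles containing one of the four outer vertices. While the graph is disconnected, join two components by a new path of length two drawn in an inner face; this creates no cycle. Then fill every inner face that is incident with neither $v_S$ nor $v_W$. In the resulting graph $H^+$, all the inner faces are triangles, and by Lemma~\ref{lem:fill} every triangle containing an outer vertex bounds a face.

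Let $F$ be obtained from $H^+$ by deleting all the vertices that lie strictly inside some triangle. No neighbor of an outer vertex is deleted, so $F$ contains $o$, $A$ and $B$. Every deleted vertex lies in a face of $F$ bounded by three inner vertices. Apply Theorem~\ref{thm:dual} to $F$. The rectangle $R_o$ occupies the bottom left corner. It is followed by $R_{a_1},\ldots,R_{a_p}$ along the bottom side, and by $R_{b_1},\ldots,R_{b_q}$ along the left side. Extend each $R_{a_i}$ infinitely far downwards, and each $R_{b_j}$ infinitely far to the left. This creates no new intersecting pair, and the interiors remain disjoint.

The rectangles of three pairwise adjacent inner vertices have a common point, which lies in no other rectangle. This point is a corner of two of the rectangles, and is interior to a side of the third. We call the vertex of this third rectangle the \emph{flat} vertex of the triangle.

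\smallskip

We next choose a linear order on the inner vertices of $F$. If $\bd_3'=\bz$, we take any order that starts with the vertices of $A$ and ends with those of $B$. If $\bd_3'=-\bz$, we take an order that starts with the vertices of $A\cup B$, arranged so that
\begin{equation}\label{eq:flat}
\text{no triangle inside $V(A)\cup V(B)$ has its flat vertex first.}
\end{equation}
To see that this is possible, note that $V(A)\cup V(B)$ induces an outerplanar graph. Hence every non-empty subset $Y$ of this set has a vertex $v$ with at most two neighbors in $Y$, and $v$ lies in at most one triangle of $F[Y]$. Order $Y\setminus\{v\}$ by induction, and put $v$ last if it is the flat vertex of such a triangle, and first otherwise.

Choose numbers $\epsilon_v\in(0,1)$ that increase strictly along the order. Let $I_v$ be the interval $[\epsilon_v,1+\epsilon_v]$, extended to infinity in direction $-\bz$ if $v\in A$, and in direction $\bd_3'$ if $v\in B$. All these intervals contain a neighborhood of 1, so the boxes $R_v\times I_v$ form a strict representation of the graph induced by the inner vertices of $F$.

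We claim that each triangle $uvw$ of this graph has an empty inner corner. Assume that $\epsilon_u<\epsilon_v<\epsilon_w$, let $c$ be the common point of $R_u,R_v,R_w$, and let $\delta>0$ be small. Since $A$ and $B$ are induced paths, neither contains the whole triangle.

Suppose first that $u$ is not flat, and let $K_0\subset R_u$ be the square of side $\delta$ with a corner at $c$. One of its two sides at $c$ is $K_0\cap R_v$, and the other is $K_0\cap R_w$. The interval $I_u$ is bounded above, for otherwise $\bd_3'=\bz$ and $u,v,w\in B$. Both $I_v$ and $I_w$ continue beyond its upper endpoint, so $K_0\times[1+\epsilon_u,1+\epsilon_u+\delta]$ is an empty inner corner.

Suppose now that $u$ is flat, so that $w$ is not. The interval $I_w$ is bounded below. Indeed, otherwise either $\bd_3'=\bz$ and $u,v,w\in A$, or $\bd_3'=-\bz$ and $u,v,w\in A\cup B$, contrary to~\eqref{eq:flat}. If $K_0\subset R_w$ is the square of side $\delta$ with a corner at $c$, then $K_0\times[\epsilon_w-\delta,\epsilon_w]$ is an empty inner corner. This proves the claim.

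\smallskip

Distinct triangles have distinct points $c$, so for small $\delta$ their empty inner corners are disjoint. By Theorem~\ref{thm:tho}, we can insert the vertices of $H^+-V(F)$ into these corners. We now discard the boxes of the vertices that are not in $H$. The first intervals of $a_1,\ldots,a_p$ follow each other in increasing order, each starting where the previous one ends, and so do the second intervals of $b_1,\ldots,b_q$. We can therefore stretch the three axes so that all the finite endpoints lie in $(0,1)$, the path $A$ runs in direction $\bx$, and the path $B$ runs in direction $\by$.
\end{proof}

\section{Planar graphs glued along paths}\label{sec:glue}

We first consider graphs made of a planar core to which bands are attached, each band consisting of three strips. Formally, a graph $G$ is \emph{banded} if, for some $m\ge 1$, it has $4m$ pairwise vertex-disjoint oriented paths $A^i_0,A^i_1,A^i_2,A^i_3$ ($1\le i\le m$), and it is the union of induced subgraphs $H_0$ and $H^i_1,H^i_2,H^i_3$ ($1\le i\le m$), called \emph{pieces}, with the following properties.
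\begin{enumerate}
\item[(B1)] For $1\le i\le m$ and $1\le j\le 3$, the triple $(H^i_j,A^i_{j-1},A^i_j)$ is a strip.
\item[(B2)] The \emph{core} $H_0$ can be drawn in a closed disk so that the $2m$ paths $A^i_0,A^i_3$, called \emph{ports}, are boundary paths. No edge joins two distinct ports.
\item[(B3)] A vertex of one of the $4m$ paths lies only in the two pieces that are required to contain this path by (B1) and (B2). Every other vertex lies in exactly one piece.
\end{enumerate}
Nothing is assumed about the order or the orientations of the ports around the disk.

\begin{lem}\label{lem:banded}
Every banded graph has a strict 3-box representation.
\end{lem}

\begin{proof}
We represent each piece separately, and then give each vertex the intersection of its boxes.

\smallskip

\noindent\emph{The core.} List the ports in the order in which they appear around the disk, and join each one except the last to the next by a new path of length two, drawn outside the disk. By (B1) and (B2), this yields an induced path $A^*$ containing all the ports. Add a new isolated vertex to play the role of $B$, and apply Lemma~\ref{lem:strip} to the resulting strip, with $U=(0,1)^3$ and $(\bd_1,\bd_2,\bd_3)=(\bx,-\by,\bz)$. After discarding the new vertices and stretching the first axis, we obtain a strict representation of $H_0$, confined to $\RR\times(0,1)^2$, with the following properties. The $k$-th port along $A^*$ runs in direction $\bx$ or $-\bx$ in the cell of $(2k,0,0)$, its boxes escape exactly in the directions $\by$ and $\bz$, and the boxes of the vertices outside the ports are bounded.

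\smallskip

\noindent\emph{The bands.} Fix $i$, and omit it from the notation. Say that $A_0$ runs in direction $\alpha\bx$ in the cell of $(a,0,0)$, and that $A_3$ runs in direction $\beta\bx$ in the cell of $(b,0,0)$. Here $\alpha,\beta\in\{-1,1\}$, and $a,b$ are distinct even integers. We want an odd integer $c$ such that
\begin{equation}\label{eq:sign}
\alpha=\operatorname{sign}(a-c)\quad\text{and}\quad\beta=\operatorname{sign}(b-c).
\end{equation}
If $\alpha=\beta$, we take $c$ smaller than both $a$ and $b$, or larger than both, according to the sign. If $\alpha\ne\beta$, we take $c$ between $a$ and $b$. Then~\eqref{eq:sign} holds, possibly after reversing the orientations of all four paths $A_0,\ldots,A_3$, which preserves (B1).

Set $h=m+1+i$ and $\ell=m+1-i$, so that $0<\ell<h$, and define
\begin{gather*}
Q_0=(a,0,0),\qquad Q_4=(b,0,0),\\
Q_1=(a,h,\ell),\qquad Q_2=(c,h,h),\qquad Q_3=(b,\ell,h).
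\end{gather*}
For $j=1,2,3$, apply Lemma~\ref{lem:strip} to the strip $(H_j,A_{j-1},A_j)$ and the cell of $Q_j$, with the directions given in the following table.
\[
\begin{array}{c|cccc|c|c}
j&\bd_1&\bd_2&\bd_3&\bd_3'&A_{j-1}\text{ escapes in}&A_j\text{ escapes in}\\ \hline
1&\alpha\bx&\by&-\bz&\bz&-\by,\ -\bz&-\alpha\bx,\ \bz\\
2&\by&\bz&\alpha\bx&\beta\bx&\alpha\bx,\ -\bz&\beta\bx,\ -\by\\
3&\bz&\beta\bx&\by&-\by&-\beta\bx,\ \by&-\by,\ -\bz
\end{array}
\]

For $0\le j\le 3$, a vertex $v$ of $A_j$ now has two boxes, one at $Q_j$ and one at $Q_{j+1}$, where the boxes at $Q_0$ and $Q_4$ are those of the core. The points $Q_j$ and $Q_{j+1}$ agree in exactly one coordinate. In both cells, $A_j$ runs in the same direction along the corresponding axis, so the two boxes of $v$ have the same interval in this coordinate. In each of the two other coordinates, the table and~\eqref{eq:sign} show that the interval at $Q_j$ is a half-line pointing towards $Q_{j+1}$, and the interval at $Q_{j+1}$ is a half-line pointing towards $Q_j$. Let $B_v$ be the intersection of the two boxes. It is bounded, it has positive volume, and it lies in the smallest open box containing the cells of $Q_j$ and $Q_{j+1}$. For a vertex $v$ that lies in a single piece, let $B_v$ be its box in that piece. We claim that $(B_v)_{v\in V(G)}$ is a strict representation of $G$.

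\smallskip

\noindent\emph{Two vertices in a common piece.} Let $u,v$ be vertices of a piece whose representation is confined to $U$, where $U$ is a cell or $\RR\times(0,1)^2$. Let $B'_u,B'_v$ be their boxes in this representation. By the previous paragraph, $B_u\subseteq B'_u$ and $B_u\cap U=B'_u\cap U$, and similarly for $v$. Recall that the piece is an induced subgraph of $G$. If $u,v$ are not adjacent, then $B'_u\cap B'_v$ is empty, and so is $B_u\cap B_v$. If they are adjacent, then $B'_u\cap B'_v$ has dimension 2, and since the representation is confined to $U$, so has $B'_u\cap B'_v\cap U$. The set $B_u\cap B_v$ lies between these two sets, so it has dimension 2 as well.

\smallskip

\noindent\emph{Two vertices in no common piece.} Such vertices are not adjacent, and we have to show that their boxes are disjoint. Write $[s,t]$ for the set of integers between $s$ and $t$ inclusive, whichever is larger. The smallest box of $\ZZ^3$ containing $Q_j$ and $Q_{j+1}$ is $W_j$, where
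\begin{align*}
W_0&=\{a\}\times[0,h]\times[0,\ell],& W_1&=[a,c]\times\{h\}\times[\ell,h],\\
W_3&=\{b\}\times[0,\ell]\times[0,h],& W_2&=[c,b]\times[\ell,h]\times\{h\}.
\end{align*}
Define the \emph{zone} of a vertex to be $W_j$ if it lies on $A_j$, to be $\{Q_j\}$ if it lies only in $H_j$ ($1\le j\le 3$), and to be $\ZZ\times\{0\}\times\{0\}$ if it lies only in the core. Each $B_v$ is contained in the interior of the union of the closed cells of the zone of $v$. So it suffices to show that the zones of our two vertices are disjoint.

The zone $\ZZ\times\{0\}\times\{0\}$ is disjoint from $W_1\cup W_2$, which contains $Q_1,Q_2,Q_3$. This deals with the vertices that lie only in the core.

Within one band, we have $W_0\cap W_2=W_1\cap W_3=\emptyset$ because $\ell<h$, and $W_0\cap W_3=\emptyset$ because $a\ne b$. For $1\le j\le3$, the point $Q_j$ lies in $W_{j-1}$ and $W_j$, and hence in neither of the two other boxes. This deals with two vertices of the same band.

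Finally consider two different bands, and use primes for the second one. We show that $W_j\cap W'_k=\emptyset$ for all $j,k$. If $j,k\in\{0,3\}$, this holds because $a,b,a',b'$ are distinct. Otherwise we can assume that $j\in\{1,2\}$, and we look only at the last two coordinates. Exchanging these two coordinates exchanges the indices 1 and 2, and the indices 0 and 3, so we can assume that $j=1$. A point $(x,y,z)$ of $W_1$ satisfies $y=h$ and $\ell\le z\le h$.
\begin{itemize}
\item If it lies in $W'_0$, then $h\le h'$ and $\ell\le\ell'$, that is, $i\le i'$ and $i\ge i'$.
\item If it lies in $W'_1$, then $h=h'$.
\item If it lies in $W'_2$, then $h\le h'$ and $h'=z\le h$.
\item If it lies in $W'_3$, then $m+1<h\le\ell'<m+1$.
\end{itemize}
Since $i\ne i'$, each case is impossible, and the proof is complete.
\end{proof}

We can now prove the gluing theorem. The three strips of each band will be found in the first two distance layers around the paths that are glued.

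\begin{thm}\label{thm:glue}
Let $H$ be a graph drawn in a closed disk, and let $P_1,P'_1,\ldots,P_m,P'_m$ be induced boundary paths that are pairwise at distance at least 6 in $H$. Assume that $P_i$ and $P'_i$ have the same length for each $i$, and let $G$ be obtained from $H$ by identifying each $P_i$ with $P'_i$, in either of the two directions. Then $G$ has a strict 3-box representation.
\end{thm}

\begin{proof}
If $m=0$ this follows from Theorem~\ref{thm:tho}, so assume that $m\ge1$. We call the $2m$ given paths the \emph{sides}, and we orient them so that the identifications respect the orientations.

We first extend $H$ to a triangulation of the disk. After enlarging the disk, we can assume that $H$ meets its boundary only in the sides. Join cyclically consecutive sides by new paths of length 12, so that the boundary becomes a cycle. While the graph is disconnected, join two components by a new path of length two. Finally, fill all the faces inside the disk, and call the resulting graph $D$. Let $G^+$ be the graph obtained by performing the identifications in $D$. It contains $G$ as an induced subgraph, so by Lemma~\ref{lem:banded} it is enough to prove that $G^+$ is banded.

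Let $P$ be a side. Traverse the boundary cycle in the direction of $P$ (in any direction, if $P$ is a single vertex). Let $S$ consist of the five vertices preceding $P$, let $S'$ consist of the five vertices following $P$, and let $Z$ consist of the remaining boundary vertices outside $P$. Note that $Z$ contains all the other sides. The distance between $P$ and $Z$ was at least 6 before the faces were filled, so by Lemma~\ref{lem:fill} it is at least 6 in $D$.

We claim that for $r\in\{1,2\}$, there is a path from $S$ to $S'$ all of whose vertices are at distance exactly $r$ from $P$. Call an edge \emph{mixed} if exactly one of its ends is at distance less than $r$ from $P$. Its other end, the \emph{far} end, is then at distance exactly $r$. The boundary cycle has an odd number of mixed edges incident with $S$, an odd number incident with $S'$, and no other mixed edge. Each face inside the disk is a triangle, and thus has zero or two mixed edges. Following mixed edges from face to face therefore matches the mixed boundary edges in pairs, and by parity some edge incident with $S$ is matched with an edge incident with $S'$. The far ends of these two edges lie neither in $P$ nor in $Z$, so they lie in $S$ and $S'$. The far ends of two mixed edges of one face are equal or adjacent, and the claim follows.

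Let $L_r(P)$ be a shortest path as in the claim, oriented from $S$ to $S'$. It is induced, and meets the boundary of the disk only in its two ends. It thus divides the disk into two closed disks. Let $\Delta_r(P)$ be the one that contains $P$; it is disjoint from $Z$. The vertices at distance at most 1 from $P$ induce a connected graph that avoids $L_2(P)$, and hence $\Delta_1(P)\subset\Delta_2(P)\setminus L_2(P)$.

Let $R$ be another side. The vertices at distance at most 2 from $R$ induce a connected graph that avoids $L_2(P)$ and meets $Z$. So $L_2(R)$ is disjoint from $\Delta_2(P)$. Since $\Delta_2(P)$ is connected and contains $P$, which lies outside $\Delta_2(R)$, the disks $\Delta_2(P)$ and $\Delta_2(R)$ are disjoint.

For each $i$, we now define
\[
A^i_0=L_1(P_i),\qquad A^i_1=P_i=P'_i,\qquad A^i_2=L_1(P'_i),\qquad A^i_3=L_2(P'_i).
\]
Let $H^i_1$, $H^i_2$ and $H^i_3$ be the subgraphs of $D$ drawn in $\Delta_1(P_i)$, in $\Delta_1(P'_i)$, and in the closure of $\Delta_2(P'_i)\setminus\Delta_1(P'_i)$, respectively. Let $H_0$ be the subgraph drawn in the closed disk that remains when all the $\Delta_1(P_i)$ and $\Delta_2(P'_i)$ are cut off. The paths $A^i_j$ are induced and each piece meets at most one side, so the pieces are induced subgraphs of $G^+$. Their union is $G^+$, and (B1) and (B3) hold by construction. The ports are boundary paths of $H_0$, and any two of them are at distance at least $6-2-2=2$ in $D$, so (B2) holds as well.
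\end{proof}

\section{Linear extendability}\label{sec:linext}

It remains to show that an embedded graph is of the form required by Theorem~\ref{thm:glue} once $O(g)$ vertices have been split. Lemma~\ref{lem:cut} below is close to the cutting theorem of Kawarabayashi and Thomassen~\cite[Theorem~1]{KT12}, which was also used in~\cite{Esp17}. Since we need to control distances in the disk and to count copies of vertices, we give a direct proof. It uses an exchange argument for shortest cut graphs, of the kind found in~\cite{EH04,BLS10}.

\begin{lem}\label{lem:cut}
Let $G$ be a triangulation of a surface $\Sigma$ of Euler genus $g\ge1$, with edge-width at least 11. Then $G$ has a $(34g-23)$-splitting that is obtained from a graph drawn in a disk by identifying paths as in Theorem~\ref{thm:glue}.
\end{lem}

\begin{proof}
A \emph{cut graph} is a subgraph $\Gamma$ of $G$ such that $\Sigma\setminus\Gamma$ is an open disk. One is obtained by deleting from $G$ the edges that are dual to a spanning tree of the dual graph. Let $\Gamma$ be a cut graph with as few edges as possible. It is connected, it has $|V(\Gamma)|+g-1$ edges by Euler's formula, and by minimality it has no vertex of degree 1. In particular,
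\begin{equation}\label{eq:euler}
\sum_{v\in V(\Gamma)}(\deg_\Gamma(v)-2)=2(g-1).
\end{equation}
If $g\ge2$, call the vertices of degree at least 3 the \emph{nodes} of $\Gamma$. If $g=1$, then $\Gamma$ is a cycle, and we declare one of its vertices to be a node. The nodes divide $\Gamma$ into \emph{branches}, which are paths or cycles that start and end at nodes and contain no other node. If $g\ge2$, then by~\eqref{eq:euler} there are at most $2(g-1)$ nodes, and hence at most $3(g-1)$ branches. If $g=1$, there is one node and one branch.

The \emph{middle} of a branch $v_0v_1\ldots v_k$ with $k\ge12$ is the path $v_6\ldots v_{k-6}$. Shorter branches have no middle. Let $X$ be the set of vertices of $\Gamma$ that lie in no middle. It consists of the nodes and of at most 10 internal vertices of each branch. Thus $|X|\le32(g-1)$ if $g\ge2$, and $|X|\le11$ if $g=1$.

Cutting $\Sigma$ along $\Gamma$ produces a graph $D$ drawn in a closed disk, with boundary cycle $\partial D$, and a projection $\pi:D\to G$. A vertex $v$ of $\Gamma$ has $\deg_\Gamma(v)$ copies in $D$, and any other vertex of $G$ has one. Each branch has two copies, which are subpaths of $\partial D$, and so has each middle. We call the copies of the middles the \emph{sides}. Let $G'$ be obtained from $D$ by identifying the two copies of each middle, according to $\pi$. Then $G'$ is an $s$-splitting of $G$, where by~\eqref{eq:euler}
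\[
s=\sum_{v\in X}(\deg_\Gamma(v)-1)=|X|+2(g-1)\le34(g-1)+11=34g-23.
\]
We have to show that the sides are induced paths of $D$, and are pairwise at distance at least 6 in $D$. Fix a branch $v_0\ldots v_k$, and let $x_0\ldots x_k$ and $x'_0\ldots x'_k$ be its two copies, with $\pi(x_i)=\pi(x'_i)=v_i$.

\smallskip

\noindent\emph{Claim. Let $Q$ be a path of $D$ of length $t$, with $1\le t\le5$, from a vertex $x_i$ with $t<i<k-t$ to a vertex $y$ of $\partial D$. Assume that no edge and no internal vertex of $Q$ lies on $\partial D$. Then $y=x_j$ for some $j$ with $|i-j|\le t$.}

\smallskip

We first show that $\pi(y)=v_j$ for some $j$ with $|i-j|\le t$. We can assume that $\pi(y)\ne v_i$. The path $Q$ divides the disk into two parts, so the graph $\Gamma^+=\Gamma\cup\pi(Q)$ has exactly two faces in $\Sigma$, and both are open disks. The edges $x_{i-1}x_i$ and $x_ix_{i+1}$ lie in different parts. Since $y\ne x'_i$, the edges $x'_{i-1}x'_i$ and $x'_ix'_{i+1}$ lie in the same part. Consequently, one of the edges $v_{i-1}v_i$ and $v_iv_{i+1}$ is incident with both faces of $\Gamma^+$. Starting from $v_i$ with this edge, follow the branch until a node or $\pi(y)$ is reached, and call this path $R$. Its internal vertices have degree 2 in $\Gamma^+$, so all its edges are incident with both faces. Deleting the edges and the internal vertices of $R$ from $\Gamma^+$ glues the two faces along an open arc, and therefore gives a cut graph. By the choice of $\Gamma$, the length of $R$ is at most $t$. As $t<i<k-t$, the path $R$ does not reach a node, so it ends at $\pi(y)=v_j$ with $|i-j|\le t$.

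The vertex $v_j$ is not a node, so $y\in\{x_j,x'_j\}$. Suppose that $y=x'_j$. Let $T$ be the subpath of the branch between $v_i$ and $v_j$, which may be a single vertex. Then $C=\pi(Q)\cup T$ is a cycle of $G$ of length at most 10, so it is contractible and bounds a disk $\Delta$ in $\Sigma$. We have $C\cap\Gamma=T$, and $\pi(Q)$ leaves the branch on one side and returns to it on the other. Hence exactly one of the two edges of $\Gamma$ leaving $T$ enters the interior of $\Delta$. The vertices of $\Gamma$ in the interior of $\Delta$ thus induce a non-empty subgraph of $\Gamma$ that is joined to the rest of $\Gamma$ by a single edge. Since $\Gamma$ has minimum degree at least 2, this subgraph contains a cycle. This cycle lies in $\Delta$ and so separates $\Sigma$, which is impossible because $\Sigma\setminus\Gamma$ is connected. The claim is proved.

\smallskip

Assume now that $k\ge12$, and let $P=x_6\ldots x_{k-6}$. The claim with $t=1$ shows that $P$ is induced. Consider a path of $D$ of length at most 5 that starts in $P$ and ends on $\partial D$. Its vertices on $\partial D$ divide it into segments, each of which is an edge of $\partial D$ or meets $\partial D$ only in its ends. Suppose that after $r$ edges the path is at a vertex $x_i$ with $6-r\le i\le k-6+r$, as is the case for $r=0$. The next segment, if there is one, has some length $t\le5-r$, so $t<i<k-t$. It therefore ends at a vertex $x_j$ with $|i-j|\le t$; this is clear for an edge of $\partial D$, and follows from the claim otherwise. By induction, the path ends at one of $x_1,\ldots,x_{k-1}$. None of these vertices lies on a side other than $P$, so $P$ is at distance at least 6 from all the other sides.
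\end{proof}

Our main theorem now follows by induction on the genus.

\begin{thm}\label{thm:main}
Every graph embedded in a surface of Euler genus $g\ge1$ has a $(34g-23)$-splitting with a strict 3-box representation.
\end{thm}

\begin{proof}
Set $f(0)=0$, and $f(g)=34g-23$ for $g\ge1$. We show by induction on $g\ge0$ that every graph $G$ embedded in a surface $\Sigma$ of Euler genus $g$ has an $f(g)$-splitting with a strict 3-box representation. The case $g=0$ is Theorem~\ref{thm:tho}. Let $g\ge1$. The property is inherited by induced subgraphs, so we can assume that $G$ triangulates $\Sigma$. If $G$ has edge-width at least 11, we conclude with Lemma~\ref{lem:cut} and Theorem~\ref{thm:glue}.

Otherwise, cut $\Sigma$ along a non-contractible cycle of length at most 10, and cap the resulting holes with disks. Each vertex of the cycle is replaced by two copies, so we obtain a 10-splitting $G'$ of $G$. Either $G'$ is embedded in a surface of Euler genus less than $g$, or it is the disjoint union of two graphs embedded in surfaces of Euler genus $g_1,g_2\ge1$ with $g_1+g_2=g$ (see~\cite[Section~4.2]{MoTh}). We have $10+f(g-1)\le f(g)$ and $10+f(g_1)+f(g_2)\le f(g)$, so in both cases the result follows from the induction hypothesis.
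\end{proof}

\begin{cor}\label{cor:del}
Every graph $G$ of Euler genus $g\ge1$ has a set $X$ of at most $34g-23$ vertices such that $G-X$ has a strict 3-box representation. In particular, $G-X$ has boxicity at most 3.
\end{cor}

\begin{proof}
Let $(G',\varphi)$ be the splitting given by Theorem~\ref{thm:main}, and let $X$ be the set of vertices of $G$ with more than one preimage under $\varphi$. Then $|X|\le34g-23$, and $G-X$ is isomorphic to an induced subgraph of $G'$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

Vertices cannot be replaced by edges in Corollary~\ref{cor:del}, even if $34g-23$ is replaced by an arbitrary function of $g$. To see this, replace each edge of $K_n$ by $N$ paths of length two. The Euler genus does not depend on $N$. After the deletion of fewer than $N$ edges, the graph still contains the 1-subdivision of $K_n$ as an induced subgraph, and the boxicity of this subgraph tends to infinity with $n$ (see~\cite{EJ13}).

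\smallskip

The main remaining problem is the constant factor. The number of vertices that have to be removed from a graph of Euler genus $g$, in the worst case, lies between $g$ and $34g-23$. We have not tried to optimize the upper bound, but our method spends several vertices at each end of each branch of a cut graph, so closing the gap seems to require a different idea.

\begin{ques}
Does every graph of Euler genus $g$ have a set of at most $g$ vertices whose removal leaves a graph of boxicity at most 3?
\end{ques}

Adding a vertex increases the boxicity by at most one. A positive answer would therefore show that the largest boxicity of a projective-planar graph is exactly 4, and would lower the bound of~\cite{Esp17} for toroidal graphs from 6 to 5.

\end{document}
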